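# Higher Green's functions from a double integral and a cross-ratio

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brown and Fonseca proved that matrix-valued higher Green's functions are single-valued periods. Using mixed motives, they deduced the Gross–Zagier conjecture in weight 4 and level 1. We give short proofs of both results. The first rests on a double integral for the Green kernel. The second rests on one explicit function on the square of the Legendre family, and it gives the algebraic number in the conjecture as a finite product.

## 1. Statements

### 1.1. Notation

Let $\Gamma\le \mathrm{SL}_2(\mathbb Z)$ have finite index, let $k\ge1$, and let $z,w\in\mathfrak H$ with $z\notin\Gamma w$. The classical higher Green's function is
$$G_{\Gamma,m+1}(z,w)=-2\sum_{\gamma\in\Gamma}Q_m(\cosh \operatorname{dist}(z,\gamma w)).$$

Let $\mathbb V_k$ be $\mathrm{Sym}^kH^1$ of the universal elliptic curve over the orbifold $\mathcal Y_\Gamma=\Gamma\backslash\mathfrak H$. Its sections are functions $h$ with values in forms of degree $k$ in $X,Y$ such that $h(\gamma z)|\gamma=h(z)$, where $(X,Y)|\gamma=(aX+bY,cX+dY)$. The class of $dt$ on $\mathbb C/(\mathbb Z+\mathbb Zz)$ is $X-zY$. Thus
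$$e_r(z)=(X-zY)^{k-r}(X-\bar zY)^r\qquad(0\le r\le k)$$
has Hodge type $(k-r,r)$. Write $e'_r$ for the same expression in variables $U,V$. Put
$$A=\frac{(X-sY)(U-tV)}{s-t},\qquad B=XV-YU,\qquad p(s,t)=-\sum_{n=1}^k\frac{A^nB^{k-n}}n,$$
$$g(z,w)=p(z,w)-p(z,\bar w)-p(\bar z,w)+p(\bar z,\bar w)+B^k\log\frac{|z-w|^2}{|z-\bar w|^2}.$$
The Green matrix $\mathcal G$ of [BF] is defined by
$$\sum_{\gamma\in\Gamma}g(\gamma z,w)|\gamma=\sum_q\Phi_q(z)\,e'_q(w),\qquad \Phi_q(z)=\sum_r\mathcal G_{rq}(z,w)\,e_{k-r}(z),\tag{1}$$
where $\gamma$ acts on $X,Y$ only.

Let $M_{z,w}=H^1_{\rm cusp}(\mathcal Y_\Gamma\setminus\{w\},\{z\};\mathbb V_k)$. A complex class is a pair $[\omega,v]$, where $\omega$ is a closed $\mathbb V_k$-valued form that is exact near the cusps, and $v$ is a $\Gamma_z$-invariant vector. The relations are
$$[dh,h(z)]=0\tag{2}$$
for smooth sections $h$. Write $\delta v=[0,v]$.

If a de Rham basis has period matrix $\mathsf P$, its *single-valued period matrix* is $\bar{\mathsf P}^{-1}\mathsf P$. This is the entrywise conjugate of the matrix that expresses the conjugates of the basis vectors in that basis.

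### 1.2. The theorems

Theorem A is the "first main theorem" of Brown and Fonseca, and Theorem B is their concluding theorem.

**Theorem A** ([BF, Theorem 1.1]). *The series (1) converges. Keep the indices $r$ for which $\Gamma_z$ fixes $e_r(z)$, and the indices $q$ for which $\Gamma_w$ fixes $e_q(w)$. The classes*
$$\delta e_r(z)\qquad\text{and}\qquad \psi_q=[\partial\Phi_q,0],$$
*together with lifts of any basis of $H^1_{\rm cusp}(\mathcal Y_\Gamma;\mathbb V_k)$, form a basis of $M_{z,w}\otimes\mathbb C$. The block of the single-valued period matrix belonging to these two families is*
$$\begin{pmatrix}J&-\mathcal G(z,w)\\0&-J\end{pmatrix},$$
*restricted to the kept indices, where $J$ is the antidiagonal matrix of ones. If $k=2m$, then*
$$(\operatorname{Im}z\operatorname{Im}w)^m\,\mathcal G_{mm}=c_m\,G_{\Gamma,m+1},\qquad c_m=4^{-m}\tbinom{2m}m.\tag{3}$$

All indices are kept when the stabilisers act trivially. The forms $\partial\Phi_q$ are the Poincaré series used in [BF]; see (9).

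**Theorem B** ([BF, Theorem 1.6]).

1. *Let $\Gamma=\mathrm{SL}_2(\mathbb Z)$ and $k=2$. Let $z,w$ be inequivalent CM points of discriminants $D_z,D_w$, and put $K=\mathbb Q(z,w,j(z),j(w))$. The Gross–Zagier extension (§3) is a Tate twist of a Kummer extension over $K$, and*
$$\sqrt{D_zD_w}\;G_{\Gamma,2}(z,w)\in\mathbb Q\cdot\log|K^\times|.$$
2. *The motive of $\mathcal M_{1,3}$ is mixed Tate, and the motive $M^3_{\rm cusp}$ of cusp forms of weight 4 vanishes.*

We deduce part 1 from an explicit formula. Let $E_\lambda:y^2=x(x-1)(x-\lambda)$ be the Legendre family. It is the universal curve for its monodromy group $\Gamma_L$, and $\Gamma(2)=\Gamma_L\times\{\pm1\}$.

For CM points $z\notin\Gamma_Lw$ put $\nu=\lambda(z)$ and $\mu=\lambda(w)$. We name endomorphisms by their action on $dx/y$. Write $\operatorname{End}E_\nu=\mathbb Z[\alpha]$ and $\operatorname{End}E_\mu=\mathbb Z[\beta]$ with $\alpha,\beta\in\mathfrak H$. There are rational functions $\phi,\chi$ such that
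$$\beta(x,y)=(\phi(x),\chi(x)y)\quad\text{on }E_\mu.$$
We use these same functions on *every* $E_\lambda$. For pairs of points $P_i=(x_i,y_i)\in E_\lambda$, define a surface and a function on it by
$$S=\{x_2=\phi(x_1)\},\qquad f=\frac{y_2-\chi(x_1)y_1}{y_2+\chi(x_1)y_1}.$$

**Theorem C.** *For $P_0\in E_\nu$, consider the curves $C=\{P_2=\alpha P_1+P_0\}$ and $C^t=\{P_1=\alpha P_2+P_0\}$ in $E_\nu^2$. For all but finitely many $P_0$,*
$$\sqrt{D_zD_w}\;G_{\Gamma_L,2}(z,w)=-\log|N(z,w)|,\qquad N(z,w)=\prod_{S\cap C}f\Big/\prod_{S\cap C^t}f.$$

### 1.3. Earlier work and what is new

The conjecture is from [GZ]. Li [Li] and Bruinier–Li–Yang [BLY] proved it for $\Gamma_0(N)$ in all weights, using regularised theta lifts.

The geometric approach goes back to Zhang [Zh] and Mellit [Me]; see also [Sr]. Mellit settled weight 4 and level 1 for $w=i$, using the function $y_1-iy_2$ on $x_1+x_2=0$. Our pair $(S,f)$ extends that idea to every CM point.

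Brown and Fonseca obtain Theorem B(1) by lifting $M_{z,w}$ to Voevodsky's category and applying B(2). The shortest earlier route I know is that of Doran and Kerr [DK]. There, rationality of a compactified threefold forces the CM cycle to vanish in the Chow group. Bloch's localisation sequence then supplies a higher cycle, and earlier results of Kerr identify its regulator with a Green's function. Du [Du] has since proved much more general vanishing theorems for Heegner cycles in Chow groups.

There are two simplifications here.

* For Theorem A, the identity (5) and the integral (7) give the differential equation, the convergence and the relation to $Q_m$. No harmonic lifts or Maass operators are needed. The last step, which applies (2), is the same as in [BF].
* For Theorem B(1), we write the rational equivalence down and verify it by one cross-ratio identity. No rationality theorem, higher Chow group, normal function or motive is needed. As far as I know, Theorem C is new.

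Theorem B(2) is then no longer needed for B(1), and §5 proves it separately. We also recover [BF, Theorem 1.3] in §3. We bypass, and do not reprove, the motivic lift and the conditional statement in higher weight [BF, Theorems 1.4 and 1.5]. No result of [BF] is used.

### 1.4. Standard facts

We use that pullback, Gysin and boundary maps are morphisms of mixed Hodge structures, with the usual twists, and that such morphisms are strict. We also use the following facts; see [Zu] and [PS]. Orbifolds are treated by taking invariants on a finite Galois cover.

**(H1)** Put $M_w=H^1_{\rm cusp}(\mathcal Y_\Gamma\setminus\{w\};\mathbb V_k)$. There are exact sequences of mixed Hodge structures
$$\begin{gathered}0\to\mathbb V_{k,z}^{\Gamma_z}\xrightarrow{\ \delta\ }M_{z,w}\to M_w\to0,\\ 0\to H^1_{\rm cusp}(\mathcal Y_\Gamma;\mathbb V_k)\to M_w\xrightarrow{\rm Res}\mathbb V_{k,w}^{\Gamma_w}(-1)\to0.\end{gathered}\tag{4}$$

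**(H2)** The Hodge filtration $F^n$ is induced by the subcomplex
$$F^n\mathbb V_k\to \big(F^{n-1}\mathbb V_k\otimes\Omega^1(\log)\big)\oplus F^n\mathbb V_{k,z}$$
of the relative logarithmic de Rham complex. The Leray spectral sequence for a fibre power of the universal curve respects these Hodge structures.

**(H3)** (Eichler–Shimura.) The space $H^1_{\rm cusp}(\mathcal Y_\Gamma;\mathbb V_k)$ has dimension $2\dim S_{k+2}(\Gamma)$. The quotient $H^1(\mathcal Y_\Gamma\setminus\{w\};\mathbb V_k)/M_w$ is a sum of copies of $\mathbb Q(-k-1)$.

## 2. Proof of Theorem A

The kernel $g$ is real. It is invariant under the simultaneous action of $\mathrm{SL}_2(\mathbb R)$ on all its variables, because $A$, $B$ and $|z-w|/|z-\bar w|$ are.

**Step 1: one identity.** Put
$$h(s,t)=\frac{U-tV}{s-t}=V+\frac{U-sV}{s-t}.$$
Then
$$A=(X-sY)h,\qquad A-B=\frac{(X-tY)(U-sV)}{s-t},\qquad \partial_sA=-\frac{(A-B)h}{U-sV}.$$
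Summing a geometric progression gives $\partial_sp=(A^k-B^k)h/(U-sV)$. Hence $L=p+B^k\log(1-s/t)$ satisfies
$$\partial_sL=\frac{(X-sY)^kh^{k+1}-VB^k}{U-sV},\qquad \partial_t\partial_sL=\frac{(k+1)A^k}{(s-t)^2}.\tag{5}$$

Now $\partial_zg=\partial_sL(z,w)-\partial_sL(z,\bar w)$. Factoring $h(z,w)^{k+1}-h(z,\bar w)^{k+1}$, we get
$$\partial_zg=(X-zY)^k\sum_{q=0}^k\frac{(w-\bar w)\,e'_q(w)}{(z-w)^{k-q+1}(z-\bar w)^{q+1}}.\tag{6}$$

**Step 2: a double integral.** Put $\rho=\rho(z,w)=e^{-\operatorname{dist}(z,w)}$. By invariance we may take $z=i\rho$ and $w=i$. The function $L$ is holomorphic for $|s|<|t|\le\infty$, and $g$ is the alternating sum of its values on $\{z,\bar z\}\times\{w,\bar w\}$. Integrate the second formula in (5) over $s=az$, $t=w/b$, with $a,b\in[-1,1]$:
$$g(z,w)=-(k+1)\,i^k\rho\int_{-1}^1\!\int_{-1}^1\frac{(X-azY)^k(bU-wV)^k}{(1-\rho ab)^{k+2}}\,da\,db.\tag{7}$$
Here
$$\begin{aligned}X-azY&=\tfrac{1+a}2(X-zY)+\tfrac{1-a}2(X-\bar zY),\\ bU-wV&=\tfrac{1+b}2(U-wV)-\tfrac{1-b}2(U-\bar wV).\end{aligned}$$

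Let $g_{rq}$ be the coefficient of $e_{k-r}(z)e'_q(w)$ in $g$, and put $\kappa=k/2+1$. By (7), for $\rho\le\frac12$,
$$(\operatorname{Im}z\operatorname{Im}w)^{k/2}\,|g_{rq}(z,w)|=O(\rho^{\kappa}).\tag{8}$$
Both sides are invariant, so this holds for all $z,w$ with $\rho\le\frac12$.

Suppose $k=2m$. Put $I=\int_{-1}^1(1-a^2)^mda=2/((2m+1)c_m)$. Expand (7) in powers of $\rho$ and use $\int_{-1}^1a^{2n}(1-a^2)^mda=I\,(\frac12)_n/(m+\frac32)_n$. This gives
$$\begin{aligned}\rho^mg_{mm}&=-(2m+1)c_m^2\,\rho^{m+1}\iint\frac{(1-a^2)^m(1-b^2)^m}{(1-\rho ab)^{2m+2}}\,da\,db\\&=-2c_m\cdot I\rho^{m+1}\,{}_2F_1\big(\tfrac12,m+1;m+\tfrac32;\rho^2\big)\\&=-2c_m\,Q_m(\cosh\operatorname{dist}(z,w)).\end{aligned}$$
The last equality is the classical series for $Q_m$ [Er, §3.2]. Summing over $\Gamma$ gives (3), once convergence is known.

**Step 3: convergence and cusps.** Fix $w$. The sum $\sum_\gamma\rho(\gamma z,w)^\kappa$ converges locally uniformly and is bounded in $z$. Indeed, placing small disjoint discs around the points of $\Gamma w$ bounds it by a constant times
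$$\int_{\mathfrak H}\rho(z,\cdot)^\kappa\, d\mathrm{vol}=2\pi\int_0^\infty e^{-\kappa t}\sinh t\,dt,$$
which is finite because $\kappa>1$. By (8), the series (1) converges locally uniformly off $\Gamma w$.

For $\rho\le\frac12$, both $|z-w|^2$ and $|z-\bar w|^2$ are comparable to $\operatorname{Im}z\operatorname{Im}w/\rho$. So by (6) the differentiated series also converges locally uniformly, and
$$\partial\Phi_q=\Psi_q(z)(X-zY)^kdz,\qquad \Psi_q(z)=\sum_{\gamma\in\Gamma}\frac{(cz+d)^{-k-2}\,(w-\bar w)}{(\gamma z-w)^{k-q+1}(\gamma z-\bar w)^{q+1}}.\tag{9}$$
The same estimate shows that $(\operatorname{Im}z)^\kappa|\Psi_q(z)|$ is bounded near every cusp. Hence $\Psi_q$ vanishes at the cusps. Integrating from a cusp gives an equivariant primitive of $\partial\Phi_q$ near it, so $\psi_q\in M_{z,w}\otimes\mathbb C$.

**Step 4: the basis.** The derivative of a rational function has no residue. So, by the definition of $g$, the residue of $\partial_zg\,dz$ at $w$ is $B^k$. Since
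$$(w-\bar w)B=(X-wY)(U-\bar wV)-(X-\bar wY)(U-wV),$$
we obtain
$$\operatorname{Res}_w\partial\Phi_q=\frac{(-1)^{k-q}}{(w-\bar w)^k}\binom kq\sum_{\gamma\in\Gamma_w}e_{k-q}(w)|\gamma.\tag{10}$$
Each $e_q(w)$ is an eigenvector of $\Gamma_w$, with conjugate $e_{k-q}(w)$. So the residues for the kept $q$ form a basis of $\mathbb V_{k,w}^{\Gamma_w}\otimes\mathbb C$. The assertion about the basis follows from (4).

**Step 5: the periods.** As $g$ is real, $\overline{\Phi_q}=\Phi_{k-q}$. Therefore $d\overline{\Phi_q}=\overline{\partial\Phi_q}+\partial\Phi_{k-q}$, and (2) gives
$$\overline{\psi_q}=-\psi_{k-q}-\sum_r\overline{\mathcal G_{rq}}\;\delta e_r(z).$$
Also $\overline{\delta e_r(z)}=\delta e_{k-r}(z)$. Conjugating the coefficients gives the stated matrix. ∎

We record one more property for later use.

**Lemma 1.** $\psi_q\in F^{q+1}$.

*Proof.* The form $\partial\Phi_q$ has values in $F^k$, is logarithmic at the cusps, and has a pole of order at most $k-q+1$ at $w$. In a local coordinate $t$ at $w$,
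$$h\,\frac{dt}{t^{n+1}}=d\Big(\frac{-h}{nt^n}\Big)+\frac{dh}{nt^n}.$$
This lowers the pole order by one and the Hodge level by at most one. After $k-q$ steps, $\partial\Phi_q=dh_1+\omega_1$ near $w$, where $h_1$ is meromorphic with values in $F^{q+1}$ and $\omega_1$ is logarithmic with values in $F^q$. The triple $(\partial\Phi_q,\omega_1,h_1)$ is a Čech cocycle for the subcomplex $F^{q+1}$ of (H2), and it represents $\psi_q$. ∎

## 3. The Gross–Zagier extension

Let $k=2m$ and let $z,w$ be CM points. Put
$$\theta_z=e_m(z)/(\operatorname{Im}z)^m,\qquad v_z=|D_z|^{m/2}\theta_z.$$
Then $\theta_{\gamma z}|\gamma=(\det\gamma)^m\theta_z$ for $\gamma\in\mathrm{GL}_2^+(\mathbb R)$. The vector $v_z$ is rational and $\Gamma_z$-invariant. Up to a rational factor, it is the $m$-th power of the class of the endomorphism $\sqrt{D_z}$. It spans a copy of $\mathbb Q(-m)$, which the polarisation splits off from the other Hodge types.

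Rescale the middle column to the real section $\Phi=c_m^{-1}|D_w|^{m/2}(\operatorname{Im}w)^m\Phi_m$. By (10) and (3),
$$\operatorname{Res}_w\partial\Phi=|\Gamma_w|\,v_w,\qquad \Phi(z)^{(m,m)}=|D_w|^{m/2}G_{\Gamma,m+1}(z,w)\,\theta_z.\tag{11}$$

A Hecke correspondence $\bigsqcup\Gamma\gamma_i$ sends a section $h$ to $\sum h(\gamma_iz)|\gamma_i$. Accordingly, it sends $G$ to $\sum(\det\gamma_i)^mG(\gamma_iz,w)$. Let $T$ be a rational combination of these that kills $H^1_{\rm cusp}(\mathcal Y_\Gamma;\mathbb V_k)$. Let $w'$ be the finite set of points corresponding to $w$ under $T$, and assume $z\notin w'$.

By (4), the map $T:M_w\to M_{w'}$ factors through the residue, so it gives a map $\mathbb Qv_w(-1)\to M_{w'}$. Pull back $M_{z,w'}$ along this map, and push out along the projection to $\mathbb Qv_z$. The result is the *Gross–Zagier extension*
$$0\to\mathbb Q(-m)\to\mathcal{GZ}^T_{z,w}\to\mathbb Q(-m-1)\to0.$$
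It has the basis $\delta\theta_z$, $\psi$, where $\psi$ is the class $[\partial T\Phi,0]$ taken over $|\Gamma_w|v_w$. By (2) and (11),
$$\psi+\bar\psi=-|D_w|^{m/2}\,TG_{\Gamma,m+1}(z,w)\;\delta\theta_z.\tag{12}$$
So its single-valued period is proportional to $TG_{\Gamma,m+1}(z,w)$. This is [BF, Theorem 1.3].

From now on $k=2$, $T=1$, and $\Gamma$ is $\Gamma_L$ or $\mathrm{SL}_2(\mathbb Z)$. These groups have no cusp forms of weight 4, since a nonzero quadratic differential on $\mathbb P^1$ cannot have only three simple poles.

The class $\mathbf e=-\delta\theta_z/\sqrt{|D_z|}$ is a rational generator of the subobject. The class $\psi$ spans $F^2$ by Lemma 1, and its residue is rational. So there is a unique $\ell=\ell_\Gamma(z,w)\in\mathbb C/2\pi i\mathbb Q$ such that
$$\psi+\ell\,\mathbf e\ \text{ is }2\pi i\text{ times a rational class}.\tag{13}$$
Adding the conjugate of (13) and using (12), we get
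$$\sqrt{D_zD_w}\;G_{\Gamma,2}(z,w)=-2\operatorname{Re}\ell.\tag{14}$$

The number $\ell$ determines the mixed Hodge structure. It also determines the object in the category of realisations over $K$ used in [BF]. Indeed, $F^2$ splits the de Rham realisation over $K$, and the second Betti realisation is the conjugate of the first.

The twisted Kummer extension $H^1(\mathbb G_m,\{1,x\})(-1)$ has invariant $\log x$, and rescaling $\mathbf e$ rescales $\ell$. Theorem B(1) therefore amounts to showing that $\ell\in\mathbb Q\log K^\times$.

## 4. Proofs of Theorems C and B(1)

Let $W\to\mathcal Y=\mathbb P^1\setminus\{0,1,\infty\}$ be the family with fibres $W_\lambda=E_\lambda^2$. Let $\Delta$ be the group of order 8 generated by the two sign changes $P_i\mapsto-P_i$ and the swap $P_1\leftrightarrow P_2$. Let $\operatorname{sgn}$ be the character equal to $-1$ on these three generators, and put
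$$\varepsilon=\tfrac18\sum_{\tau\in\Delta}\operatorname{sgn}(\tau)\,\tau.$$

By the Künneth formula, $\varepsilon H^*(E_\lambda^2)=\mathrm{Sym}^2H^1(E_\lambda)$, placed in degree 2. Under this identification,
$$\theta_z=\frac{dt_1\wedge d\bar t_2+d\bar t_1\wedge dt_2}{2\operatorname{Im}z},\qquad \int_{W_\nu}\theta_z^2=-2,\qquad\int_C\theta_z=-2\operatorname{Im}\alpha=-\sqrt{|D_z|}.\tag{15}$$
Let $Z\subset W_\mu$ be the graph of $\beta$. The class $\varepsilon[Z]$ has type $(1,1)$, so it is a multiple of $\theta_w$. The formulas (15), applied at $w$, give
$$2\varepsilon[Z]=v_w.\tag{16}$$

### 4.1. The cross-ratio

**Lemma 2.** *As cycles on $W$, we have $\varepsilon\operatorname{div}f=2\varepsilon Z$.*

*Proof.* Write $f=(u-1)/(u+1)$ with $u=y_2/(\chi(x_1)y_1)$. Since $\beta$ maps $E_\mu$ to itself, on $S$ we have
$$\chi(x_1)^2=\frac{x_2(x_2-1)(x_2-\mu)}{x_1(x_1-1)(x_1-\mu)}.$$
Hence $u^2$ is a cross-ratio:
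$$u^2=\frac{(x_2-\lambda)(x_1-\mu)}{(x_1-\lambda)(x_2-\mu)}=1+\frac{(\lambda-\mu)(x_2-x_1)}{(x_1-\lambda)(x_2-\mu)}.\tag{17}$$
Along a zero or pole of $f$ we have $u^2=1$. This forces $\lambda=\mu$, or $x_1=x_2$ in $\mathbb P^1$.

The locus $\lambda=\mu$ in $S$ consists of $Z$, where $u=1$, and the graph $Z^-$ of $-\beta$, where $u=-1$. At their generic points $S$ is étale over the $(x_1,\lambda)$-plane, so $u^2-1$ vanishes simply by (17). Thus
$$\operatorname{div}f=Z-Z^-+D,$$
with $D$ supported on $P_1=\pm P_2$. Each component of $D$ is fixed pointwise by an element of $\Delta$ of sign $-1$, so $\varepsilon D=0$. Finally, $\varepsilon Z^-=-\varepsilon Z$. ∎

### 4.2. Proof of Theorem C

By (14), it suffices to prove
$$\ell_{\Gamma_L}(z,w)=\tfrac12\log N(z,w).\tag{18}$$
We push the form $df/f$ forward from $S$ and show that the resulting class is $\psi$. This is the usual way to compute the biextension of two cycles when one is rationally trivial; compare [Ha].

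**Step 1: general position.** Let $R\subset\mathbb P^1\times\mathbb P^1$ consist of the points $(x,\phi(x))$ that lie on the diagonal or have a coordinate in $\{0,1,\mu,\infty\}$, together with their transposes. It is finite because $\beta\ne0,\pm1$. Its preimage $\Sigma\subset W$ under $(x_1,x_2)$ is a $\Delta$-stable curve, finite over $\mathcal Y$. Put
$$W'=W\setminus W_\mu,\qquad W^\circ=W'\setminus\Sigma,\qquad S^\circ=S\cap W^\circ.$$
The surface $S^\circ$ is obtained from an open part of the $(x_1,\lambda)$-plane by taking two square roots. These are branched along the disjoint smooth curves $\lambda=x_1$ and $\lambda=\phi(x_1)$. So $S^\circ$ is smooth, and $f$ is a unit on it by the proof of Lemma 2.

As $P_0$ varies, $C$ runs through the fibres of the map $P_2-\alpha P_1:W_\nu\to E_\nu$. The curve $S\cap W_\nu$ is generically reduced, being generically étale over the $x_1$-line. By generic smoothness, for all but finitely many $P_0$ the eight curves $\tau C$ avoid $\Sigma$ and meet $S$ transversally. Fix such a $P_0$, and put
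$$\widetilde C=\bigsqcup_{\tau\in\Delta}\tau C,\qquad \Pi=\bigsqcup_{\tau\in\Delta}(S\cap\tau C).$$
Cohomology relative to $\widetilde C$ or $\Pi$ means the cohomology of the mapping cone.

**Step 2: push forward the logarithm.** The class $\eta=[df/f,0]$ lies in $F^1H^1(S^\circ,\Pi)$. The class $\eta+\delta(\log f|_\Pi)$ has all its periods in $2\pi i\mathbb Z$. By transversality there is a Gysin map
$$i_*:H^1(S^\circ,\Pi)(-1)\to H^3(W^\circ,\widetilde C),$$
and it commutes with $\delta$. Put $\xi=\varepsilon i_*\eta\in F^2$.

The group $\varepsilon H^2(\widetilde C)\cong\mathbb Q(-1)$ is generated by the class of degree $\operatorname{sgn}(\tau)$ on $\tau C$. Let $\mathbf e'$ be its image under $\delta$. Each sign change preserves $S$ and inverts $f$, so
$$\frac18\sum_{\tau\in\Delta}\operatorname{sgn}(\tau)\sum_{S\cap\tau C}\log f\equiv\frac12\log N\pmod{2\pi i\mathbb Q}.$$
Therefore
$$\xi+\tfrac12(\log N)\,\mathbf e'\ \text{ is }2\pi i\text{ times a rational class}.\tag{19}$$

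**Step 3: extend across $\Sigma$.** The class of $df/(2\pi if)$ is Poincaré dual to the suitably oriented chain $f^{-1}(\mathbb R_{>0})$, whose boundary in $W$ is $\operatorname{div}f$. So by Lemma 2, the boundary of $\xi/2\pi i$ in $H^4_{W_\mu\cup\Sigma}(W)$ is the class of $2\varepsilon Z$, which is supported on $W_\mu$.

As $\Sigma$ has codimension two, $H^3_{\Sigma}(W')=0$. Hence $H^4_{W_\mu}(W)$ injects into $H^4_{W_\mu\cup\Sigma}(W)$, and the sequence
$$0\to H^3(W',\widetilde C)\to H^3(W^\circ,\widetilde C)\to H^4_\Sigma(W')$$
is exact. It follows that $\xi$ lies in $\varepsilon H^3(W',\widetilde C)$, and that its residue along $W_\mu$ is $2\varepsilon[Z]$. By (16) this residue is $v_w$. In this smaller space (19) still holds, and $\xi\in F^2$ by strictness.

**Step 4: identify $\xi$ with $\psi$.** The Leray spectral sequence gives $\varepsilon H^2(W')=H^0(\mathcal Y\setminus\{\mu\};\mathbb V_2)=0$ and
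$$\varepsilon H^3(W',W_\nu)=H^1(\mathcal Y\setminus\{\mu\},\{\nu\};\mathbb V_2).$$
Comparing long exact sequences shows that $\varepsilon H^3(W',\widetilde C)$ is the pushout of this group along $\int_C:\mathbb V_{2,z}\to\mathbb Q(-1)$. The map $\int_C$ kills the types $(2,0)$ and $(0,2)$. So the pushout contains $\mathcal{GZ}_{z,w}$, and $\mathbf e'=\mathbf e$ by (15).

Consider the image of $\xi$ in $H^1(\mathcal Y\setminus\{\mu\};\mathbb V_2)$. It comes from $H^1(\mathbb G_m)(-1)=\mathbb Q(-2)$ through the morphism $\varepsilon i_*f^*$. There is no nonzero morphism $\mathbb Q(-2)\to\mathbb Q(-3)$, so this image is cuspidal by (H3).

The image of $\psi$ is also cuspidal. It has the same residue $v_w$, by (11) and because $\Gamma_L$ acts freely. As there are no cusp forms, the two images agree by (4). Hence
$$\xi-\psi\in\mathbb C\mathbf e\cap F^2=0.$$
Comparing (19) with (13) proves (18), and with it Theorem C. ∎

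### 4.3. Proof of Theorem B(1)

Let $\Gamma=\mathrm{SL}_2(\mathbb Z)$. By the invariance of $g$, the section $\Phi$ for $(\Gamma,w)$ is the sum of the sections $\Phi$ for $(\Gamma_L,\gamma w)$ over the twelve cosets $\gamma\in\Gamma_L\backslash\Gamma$.

Pull (13) back to $\mathcal Y$, punctured at all the points $\lambda(\gamma w)$ and taken relative to $\nu$. Subtract the twelve relations (13) for $\Gamma_L$. Since $\mathbf e$ remains a nonzero rational class, we get $\ell_\Gamma(z,w)=\sum_\gamma\ell_{\Gamma_L}(z,\gamma w)$. The cosets $\pm\gamma$ contribute equally, so (18) gives
$$\ell_\Gamma(z,w)=\log N_1,\qquad N_1=\prod_{\gamma\in\Gamma(2)\backslash\Gamma}N(z,\gamma w).$$
This holds at elliptic points too. Choose $P_0$ algebraic, so that $N_1\in\overline{\mathbb Q}^\times$.

An automorphism of $\overline{\mathbb Q}$ over $K$ fixes the numbers $\alpha,\beta$. It permutes the six numbers $\lambda(\gamma w)$, counted with multiplicity, and it sends $\lambda(z)$ to some $\lambda(\gamma'z)$. So it sends $N_1$ to the product formed from other admissible choices for the same two points of $\mathcal Y_\Gamma$.

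All conjugates of $N_1$ over $K$ therefore have logarithm $\ell_\Gamma(z,w)$ modulo $2\pi i\mathbb Q$. If there are $n$ of them, with product $x\in K^\times$, then $\ell_\Gamma(z,w)=\frac1n\log x$. (If $x=1$, replace it by $-1$.) By §3 the extension is Kummer, and (14) gives
$$\sqrt{D_zD_w}\;G_{\Gamma,2}(z,w)=-\tfrac2n\log|x|.\qquad∎$$

**Example.** Take $z=i$ and $w=1+i$. Then $\nu=\frac12$, $\mu=-1$, $\alpha=\beta=i$, $\phi(x)=-x$ and $\chi=i$. For $P_0=(0,0)$ the curve $C$ is
$$x_2=\frac1{2(1-x_1)},\qquad \frac{y_2}{y_1}=\frac{-i}{2(1-x_1)^2}.$$
It meets $S$ in two points over each of $x_1=(1\pm\sqrt3)/2$, and there $f=\pm\sqrt3$. The swap preserves $S$ and sends $f$ to $-1/f$. So $N=81$, and $G_{\Gamma_L,2}(i,1+i)=-\log3$.

## 5. Proof of Theorem B(2)

We use the following standard facts about motives over $\mathbb Q$ with rational coefficients.

* A smooth separated Deligne–Mumford stack has the motive of its coarse space, and a quotient by a finite group has the invariant summand as its motive. Smooth closed substacks give Gysin triangles, so the mixed Tate property can be checked on strata [Ch].
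* A mixed Tate motive over $\mathbb Q$ with zero Betti realisation is zero [DG, §§1–2].
* The motive $M^3_{\rm cusp}$, which is a shift of the alternating summand of the motive of $\overline{\mathcal M}_{1,3}$, has realisation $H^1_{\rm cusp}(\mathcal Y_{\mathrm{SL}_2(\mathbb Z)};\mathbb V_2)=0$ [CF].

Given a genus one curve with three marked points, take a function $x$ with polar divisor $P_1+P_2$ and a zero at $P_3$. It is unique up to scaling. The curve becomes $y^2=\prod_{i=1}^4(x-r_i)$, with $y/x^2=1$ at $P_1$ and $P_3=(0,y_0)$. Thus $\mathcal M_{1,3}$ is the quotient of
$$\{r_i\ne r_j,\quad y_0^2=r_1r_2r_3r_4\}$$
by $\mathbb G_m\times\mathfrak S_4$, where the $r_i$ have weight 1 and $y_0$ has weight 2.

The locus $y_0=0$ is the quotient by $\mathfrak S_3$ of the complement of six rational lines in $\mathbb P^2$. So it is mixed Tate.

The locus $y_0\ne0$ is the quotient by $\mathfrak S_4$ of the complement of the subgroups $r_i=r_j$ in the split torus $\{r_1r_2r_3r_4=1\}/\pm1$. Every intersection of these subgroups has at most two geometric components, so it is a disjoint union of split tori over $\mathbb Q$. This locus is therefore mixed Tate, and so is $\mathcal M_{1,3}$.

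We finish as in [BF]. The other strata of $\overline{\mathcal M}_{1,3}$ are finite quotients of products of $\mathcal M_{1,1}$, $\mathcal M_{1,2}$ and the hyperplane complements $\mathcal M_{0,n}$. The first two have coarse spaces $\mathcal M_{0,4}/\mathfrak S_3$ and $\mathcal M_{0,5}/\mathfrak S_4$. Hence $M^3_{\rm cusp}$ is mixed Tate with zero realisation, and it vanishes. ∎

## References

* **[BF]** F. Brown, T. J. Fonseca, *Single-valued periods of meromorphic modular forms and a motivic interpretation of the Gross–Zagier conjecture*, arXiv:2508.04844.
* **[BLY]** J. H. Bruinier, Y. Li, T. Yang, *Deformations of theta integrals and a conjecture of Gross–Zagier*, arXiv:2204.10604.
* **[CF]** C. Consani, C. Faber, *On the cusp form motives in genus 1 and level 1*, arXiv:math/0504418.
* **[Ch]** U. Choudhury, *Motives of Deligne–Mumford stacks*, Adv. Math. 231 (2012).
* **[DG]** P. Deligne, A. Goncharov, *Groupes fondamentaux motiviques de Tate mixte*, Ann. Sci. École Norm. Sup. 38 (2005).
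* **[DK]** C. Doran, M. Kerr, *A note on higher Green's functions*, arXiv:2509.02382.
* **[Du]** T. Du, *Modularity of Heegner cycles and arithmetic inner products on Kuga–Sato varieties*, arXiv:2611.31153.
* **[Er]** A. Erdélyi et al., *Higher Transcendental Functions*, vol. I, McGraw–Hill, 1953.
* **[GZ]** B. Gross, D. Zagier, *Heegner points and derivatives of L-series*, Invent. Math. 84 (1986).
* **[Ha]** R. Hain, *Biextensions and heights associated to curves of odd genus*, Duke Math. J. 61 (1990).
* **[Li]** Y. Li, *Algebraicity of higher Green functions at a CM point*, Invent. Math. 234 (2023).
* **[Me]** A. Mellit, *Higher Green's functions for modular forms*, arXiv:0804.3184.
* **[PS]** C. Peters, J. Steenbrink, *Mixed Hodge Structures*, Springer, 2008.
* **[Sr]** R. Sreekantan, *Algebraic cycles and values of Green's functions – Products of elliptic curves*, arXiv:2502.04608.
* **[Zh]** S. Zhang, *Heights of Heegner cycles and derivatives of L-series*, Invent. Math. 130 (1997).
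* **[Zu]** S. Zucker, *Hodge theory with degenerating coefficients: $L_2$ cohomology in the Poincaré metric*, Ann. of Math. 109 (1979).
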